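\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}

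\begin{document}

\title[Sharp asymptotics for the growth-fragmentation equation]{Sharp long-time asymptotics for measure solutions of the growth-fragmentation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the long-time behaviour of measure solutions of the growth-fragmentation equation, with measurable rates and a possibly singular kernel, when Perron eigenelements exist. It is decided by one explicit measure, which records the time a fragment needs to regain the size of its parent. All solutions converge to the steady profile in weighted total variation if and only if this measure is spread out. If it is arithmetic, they approach explicit periodic solutions. In the remaining case they converge weakly, and we compute the limit of the total variation distance. Under a Lyapunov condition there is a uniform exponential rate in the first two cases, and only in these.
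\end{abstract}

\maketitle

\section{Introduction}

When the members of a population grow and divide, their sizes often settle into a fixed distribution while their number increases exponentially. The theory of size-structured populations has sought to explain this since \cite{BA,SS}. Its standard model is the growth-fragmentation equation
\begin{equation}\label{eq:GF}
\partial_t n_t+\partial_x(g\,n_t)+B\,n_t=\int_0^\infty k(\cdot,y)B(y)\,n_t(\dd y),\qquad n_0=n^0,
\end{equation}
posed for $x>0$ with no influx at the origin. The measure $n_t$ is the distribution of sizes at time $t$. Individuals grow with speed $g$ and break at rate $B$, and $k(\dd x,y)$ counts the fragments of an individual of size $y$. In terms of the Perron eigenelements $(\lambda,N,\phi)$, the expected behaviour is
\begin{equation}\label{eq:conv}
\lim_{t\to\infty}\int_0^\infty\phi\,\dd\bigl|e^{-\lambda t}n_t-m_0N\bigr|=0,\qquad m_0=\int_0^\infty\phi\,\dd n^0 .
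\end{equation}

For integrable data, results of this kind were obtained by spectral methods \cite{DHT,MS} and by the generalised relative entropy method \cite{MMP}. D\k{e}biec, Doumic, Gwiazda and Wiedemann \cite{DDGW} extended \eqref{eq:conv} to measure data, for bounded Lipschitz rates with $\inf g>0$ and a kernel with a continuous, strictly positive density. Harris-type theorems later gave exponential rates and allowed some singular kernels \cite{BCGM,CGY}. The most general mixing hypothesis that we know of is that of Villemonais and Watson \cite{VW}. For kernels with a density, Bertoin and Watson \cite{BW} and Bertoin \cite{Ber} characterised convergence against compactly supported test functions. Convergence in the flat metric is studied in the recent work \cite{DFGM}.

Some hypothesis on the kernel is needed. For equal mitosis the role of the relation $g(2x)=2g(x)$ goes back to \cite{DHT}, see also \cite{RT}, and for $g(x)=x$ solutions oscillate forever \cite{GN,BDG}. An arithmetic condition on the kernel also appears in \cite{DE}. It is conjectured at the end of \cite{DDGW} that, in such critical cases, a measure solution approaches the periodic projection of its datum on the dominant eigensolutions. Gabriel and Martin \cite{GM} proved this, with a rate, for equal mitosis and $g(x)=x$.

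Our aim is to replace these sufficient conditions and special cases by a classification. A fragment of size $x$ needs the time $\int_x^y\dd z/g(z)$ to regain the size $y$ of its parent. We collect these lags in a measure $\rho$, which is read directly from the coefficients. We prove that \eqref{eq:conv} holds for all measure data \emph{if and only if some convolution power of $\rho$ is not singular}, and we describe what happens otherwise. In particular we identify all the critical cases and prove the conjecture of \cite{DDGW} for each of them. The mixing hypotheses of \cite{DDGW} and \cite{VW} force $\rho$ itself to be non-singular, and are strictly stronger than ours. These results follow from an exact formula for the limit of $\int\phi\,\dd|e^{-\lambda t}n_t|$, valid for every signed datum.

The method is probabilistic. The representation of solutions by a Markov process and the use of its return times come from \cite{BW,Ber}; related transforms are used in \cite{CGY,VW}, and regeneration was applied to a particular kernel in \cite{MP}. It is classical that the ergodic behaviour of a regenerative process depends on whether its cycle length is arithmetic, non-arithmetic or spread out \cite{Tho}. Here the law of the cycle length is not explicit. The new step is to show that the equation forgets exactly the same information about its datum as a lazy random walk with step law $\rho$.

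Section~\ref{sec:model} contains the assumptions and the tools. The limit formula is proved in Section~\ref{sec:limit} and the classification in Section~\ref{sec:long}. In Section~\ref{sec:rate} we no longer assume that eigenelements exist, and we obtain exponential rates under the optimal condition on $\rho$.

\section{Description of the model}\label{sec:model}

\subsection{Preliminaries}
We write $\norm{\nu}$ for the total variation of a finite signed measure $\nu$ on $\R$. For a positive function $h$ on $(0,\infty)$, the space $\Mcal_h$ consists of the signed Radon measures with $\norm{n}_h=\int h\,\dd|n|<\infty$. The words \emph{singular}, \emph{absolutely continuous} and \emph{null} refer to Lebesgue measure unless another one is named. Absolutely continuous measures are identified with their densities.

\begin{definition}
A probability measure $\rho$ on $(-\infty,0)$ is \emph{spread out} if $\rho^{*j}$ is not singular for some $j\ge1$. It is \emph{arithmetic} if it is carried by $T\Z$ for some $T>0$. The largest such $T$ is its \emph{span}.
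\end{definition}

These two properties exclude each other. Given $\rho$, set
\begin{equation}\label{eq:seminorm}
\sigma=\tfrac12(\delta_0+\rho),\qquad [\nu]=\lim_{j\to\infty}\norm{\nu*\sigma^{*j}} .
\end{equation}
The sequence is non-increasing, and $[\,\cdot\,]$ is a translation invariant seminorm with $[\nu]\le\norm{\nu}$. By dominated convergence, every bounded measurable family $(\nu_u)$ and every finite signed measure $\mu$ satisfy
\begin{equation}\label{eq:mink}
\Bigl[\int\nu_u\,\mu(\dd u)\Bigr]\le\int[\nu_u]\,|\mu|(\dd u).
\end{equation}
Let $\Pcal$ be the set of probability measures $\omega\ll\sum_{j\ge0}\rho^{*j}$, where $\rho^{*0}=\delta_0$. The next lemma is a form of a standard argument in the coupling of random walks, see \cite{Lin,Mur}.

\begin{lemma}\label{lem:walk}
\textup{(a)} If $\alpha_1,\alpha_2,\gamma$ are probability measures on $\R$ and $\alpha_1,\alpha_2\ll\gamma$, then $\norm{(\alpha_1-\alpha_2)*\gamma^{*j}}\to0$.

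\textup{(b)} If $(\omega_u)$ is a measurable family in $\Pcal$ and $\tilde\mu=\int\delta_u*\omega_u\,\mu(\dd u)$, then $[\tilde\mu-\mu]=0$.
\end{lemma}

\begin{proof}
(a) By approximation in norm we may assume that $\alpha_1,\alpha_2$ have bounded densities with respect to $\gamma$. Put $\alpha=(\alpha_1+\alpha_2)/2$. Then $\gamma=\eps\alpha+(1-\eps)\gamma'$ for some $\eps\in(0,1)$ and some probability measure $\gamma'$. The binomial formula gives
\[
\norm{(\alpha_1-\alpha_2)*\alpha^{*m}}\le2^{-m}\sum_{i=0}^{m+1}\left|\binom m{i-1}-\binom mi\right|=2^{1-m}\binom m{\lfloor m/2\rfloor}=:e_m,
\]
and $e_m\to0$. Hence $\norm{(\alpha_1-\alpha_2)*\gamma^{*j}}\le\sum_m\binom jm\eps^m(1-\eps)^{j-m}e_m\to0$.

(b) By \eqref{eq:mink} it suffices to show that $[\omega-\delta_0]=0$ for $\omega\in\Pcal$. By approximation we may assume that $\omega\ll\sigma^{*m}$ for some $m\ge1$. Since $\delta_0\ll\sigma^{*m}$, part (a) applies with $\gamma=\sigma^{*m}$.
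\end{proof}

\subsection{The model}
The following assumptions hold throughout.
\begin{itemize}
\item[(A1)] The functions $g>0$ and $B\ge0$ are Borel, $B$ is not almost everywhere zero, and $1/g$ and $B/g$ belong to $L^1_{\mathrm{loc}}(0,\infty)$.
\item[(A2)] For each $y>0$, $k(\cdot,y)$ is a non-negative measure on $(0,y)$, depending measurably on $y$, and $0<\int x\,k(\dd x,y)\le y$.
\end{itemize}
The function $\tau(x)=\int_1^x\dd z/g(z)$ is a homeomorphism of $(0,\infty)$ onto an interval $I=(a,b)$. Both $\tau$ and $\tau^{-1}$ are locally absolutely continuous. The characteristics are $X_t(y)=\tau^{-1}(\tau(y)+t)$, defined when $\tau(y)+t\in I$. The \emph{lag measure} is the probability measure on $(-\infty,0)$ given by
\begin{equation}\label{eq:rho}
\rho(A)=c_\rho\int_0^\infty e^{-y}\min\{B(y),1\}\int\one_A\bigl(\tau(x)-\tau(y)\bigr)\,\frac xy\,k(\dd x,y)\,\dd y,
\end{equation}
with $c_\rho$ a normalising constant. The weights only serve to make it finite. What matters is that $\rho$ has the same null sets as the image of $B(y)k(\dd x,y)\dd y$ under $(x,y)\mapsto\tau(x)-\tau(y)$. From now on \eqref{eq:seminorm} refers to this $\rho$.

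We understand \eqref{eq:GF} in the mild sense. Let $U_t$ be the damped transport,
\[
U_t\delta_y=\exp\Bigl(-\int_y^{X_t(y)}\frac Bg\Bigr)\delta_{X_t(y)},
\]
with $U_t\delta_y=0$ if $X_t(y)$ is undefined. For $n^0\ge0$, \emph{the solution} is the smallest non-negative solution of Duhamel's equation, namely
\begin{equation}\label{eq:series}
n_t=\sum_{j\ge0}n_t^{(j)},\qquad n_t^{(0)}=U_tn^0,\qquad n_t^{(j+1)}=\int_0^tU_{t-s}\int k(\cdot,y)B(y)\,n_s^{(j)}(\dd y)\,\dd s .
\end{equation}
Signed data are treated by linearity. A \emph{weight} is a positive, locally absolutely continuous function $h$ on $(0,\infty)$, and the dual operator acts on it by
\[
\Acal h(y)=g(y)h'(y)-B(y)h(y)+B(y)\int h(x)\,k(\dd x,y).
\]
In Sections~\ref{sec:limit} and~\ref{sec:long} we assume that the objects in \eqref{eq:conv} exist.
\begin{itemize}
\item[(E)] There are $\lambda\in\R$, a weight $\phi$ and a function $N\ge0$ with $\int\phi N=1$, such that $\Acal\phi=\lambda\phi$ a.e.\ and the solution issued from $N$ is $e^{\lambda t}N$. Moreover $B=0$ a.e.\ on $(0,x_*)$, where $x_*=\inf\supp N$.
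\end{itemize}
The last requirement is void if $N>0$. Condition (E) follows from the properties of the eigenelements used in \cite{DDGW}. Indeed, if $N$ solves the primal eigenproblem, then $e^{\lambda t}N$ satisfies Duhamel's equation, so it dominates the series \eqref{eq:series}, and the conservation of $e^{-\lambda t}\int\phi\,\dd n_t$ forces equality. For the existence of eigenelements see \cite{DG} and Section~\ref{sec:rate}.

\subsection{Measure solutions and a Markov process}
Call a weight $h$ \emph{admissible} if $y\mapsto\frac{B(y)}{g(y)}\int h(x)k(\dd x,y)$ is locally integrable. This holds for $h(x)=x$, and for every weight with $\Acal h\le Ch$ a.e. For such an $h$ and $u=\tau(y)$ define
\[
q(u,A)=\frac{B(y)}{h(y)}\int\one_A(\tau(x))h(x)\,k(\dd x,y),\qquad\beta(u)=q(u,I),\qquad\kappa(u)=\frac{\Acal h(y)}{h(y)}.
\]
The functions $\beta$ and $\kappa$ are locally integrable on $I$. We set all three objects to zero on the null set where one of them is infinite or undefined.

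Let $Z$ be the process on $I$ that moves to the right with unit speed and jumps from $u$ into $\dd v$ at rate $q(u,\dd v)$. It is killed at the time $\zeta$ at which it reaches $b$ or its jumps accumulate. This is a piecewise deterministic process and has the strong Markov property \cite{Dav}. We write $\PP_u$ and $\EE_u$ for its law and expectation from $u$, with a superscript $h$ when needed. Starting from $u$, it reaches $v>u$ without jumping with probability $\exp(-\int_u^v\beta)>0$. Its paths spend no time in a given null set. Put
\[
H_z=\inf\{t\in(0,\zeta):Z_t=z\},\qquad\Ecal_t=\exp\int_0^t\kappa(Z_s)\,\dd s,
\]
with $\inf\emptyset=\infty$. Along a stretch without jumps we have
\[
\exp\int_u^{u+t}(\kappa-\beta)=\frac{h(X_t(y))}{h(y)}\exp\Bigl(-\int_y^{X_t(y)}\frac Bg\Bigr),
\]
and each jump from $\tau(y)$ to $\tau(x)$ carries the factor $h(x)/h(y)$. These factors telescope along a path with finitely many jumps. Consequently the measure
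\begin{equation}\label{eq:indep}
\frac{h(\tau^{-1}(u))}{h(\tau^{-1}(Z_t))}\,\Ecal_t\,\one_{\{t<\zeta\}}\,\dd\PP^h_u\quad\text{on paths }(Z_s)_{s\le t}\text{ does not depend on }h,
\end{equation}
and the same is true with $H_z$ in place of $t$. The paths with $j$ jumps produce the $j$th term of \eqref{eq:series}. For $n^0=\delta_y$ and $\psi\ge0$ we thus obtain the Feynman--Kac formula, as in \cite{BW}:
\begin{equation}\label{eq:FK}
\int\psi(\tau(x))\,h(x)\,n_t(\dd x)=h(y)\,\EE^h_{\tau(y)}\bigl(\Ecal_t\,\psi(Z_t);\,t<\zeta\bigr).
\end{equation}

Under (E), let $P_t$ be the transition semigroup for the choice $h=\phi$. Then $\Ecal_t=e^{\lambda t}$. Writing $\tau_\#$ for the image under $\tau$, we get
\begin{equation}\label{eq:doob}
\tau_\#(e^{-\lambda t}\phi\,n_t)=\mu P_t,\qquad\text{where }\mu=\tau_\#(\phi\,n^0).
\end{equation}
The probability measure $\Pi=\tau_\#(\phi N)$ has density $(g\phi N)\circ\tau^{-1}$ and satisfies $\Pi P_t=\Pi$.

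\section{Limit of the relative entropy}\label{sec:limit}

The quantity $\norm{e^{-\lambda t}n_t}_\phi$ is the generalised relative entropy associated with the absolute value. It is non-increasing by \eqref{eq:doob}. In this section we compute its limit.

\begin{theorem}\label{thm:limit}
Assume \textup{(E)}. For every signed datum $n^0\in\Mcal_\phi$,
\[
\lim_{t\to\infty}\norm{e^{-\lambda t}n_t}_\phi=\lim_{j\to\infty}\Bigl\|\tau_\#(\phi\,n^0)*\Bigl(\frac{\delta_0+\rho}2\Bigr)^{*j}\Bigr\| .
\]
Equivalently, $\norm{\mu P_t}\to[\mu]$ for every finite signed measure $\mu$ on $I$.
\end{theorem}

We need two lemmas on the process. Here and in Section~\ref{sec:long} we take $h=\phi$. Let $a_*=\inf\supp\Pi\in[a,b)$, so that $\beta=0$ a.e.\ on $(a,a_*)$.

\begin{lemma}\label{lem:rec}
Let $u\in I$ and $z\in(a_*,b)$. Then $\PP_u$-almost surely $\zeta=\infty$ and $Z$ visits $z$ at arbitrarily large times.
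\end{lemma}

\begin{proof}
Call this event $\Omega_z$. With initial law $\Pi$ the process is stationary and $\zeta=\infty$ almost surely. Fix $c\in(a,z)$. By Poincar\'e's recurrence theorem, for $\Pi$-a.e.\ $u\in[c,z)$ we have $\PP_u$-almost surely $Z_j\in[c,z)$ for infinitely many integers $j$. From every point of $[c,z)$ the process reaches $z$ with probability at least $\exp(-\int_c^z\beta)$. L\'evy's zero-one law therefore gives $\PP_u(\Omega_z)=1$. As $c$ is arbitrary, this holds for $\Pi$-a.e.\ $u<z$.

If $\PP_u(\Omega_z)=1$ and $v>u$, then $\PP_v(\Omega_z)=1$, because $v$ is reached from $u$ with positive probability. This covers all $u>a_*$. If $u\le a_*$, then $\PP_u(\Omega_z)\ge\exp(-\int_u^{a_*+\eps}\beta)$, which tends to $1$ as $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:jumps}
For every almost surely finite random time $S$, the law of $Z_S-S-u$ under $\PP_u$ belongs to $\Pcal$.
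\end{lemma}

\begin{proof}
Let $\Sigma_j\le0$ be the sum of the first $j$ jumps. The variable $Z_S-S-u$ equals one of the $\Sigma_j$, so it suffices to show that the law of $\Sigma_j$ is absolutely continuous with respect to $\rho^{*j}$. This is clear for $j=0$. Given the path up to the $j$th jump, which lands at $v$, the next jump has the law
\[
A\longmapsto\int_v^b e^{-\int_v^w\beta}\,q(w,w+A)\,\dd w,
\]
and this is absolutely continuous with respect to $\rho$. If $\rho^{*(j+1)}(A)=0$, then $\rho(A-s)=0$ for $\rho^{*j}$-a.e.\ $s$. By induction $\rho(A-\Sigma_j)=0$ almost surely, and so $\PP_u(\Sigma_{j+1}\in A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
\emph{Step 1: the lower bound.} By Lemma~\ref{lem:jumps}, $\delta_uP_t=\delta_{u+t}*\omega_u$ with $\omega_u\in\Pcal$. Lemma~\ref{lem:walk}(b) gives
\[
\norm{\mu P_t}\ge[\mu P_t]=[\mu*\delta_t]=[\mu].
\]

\emph{Step 2: a second seminorm.} Fix $z\in(a_*,b)$. Put $\Gamma_s=\delta_zP_s$ for $s\ge0$ and $\Gamma_s=0$ for $s<0$. For a finite signed measure $\nu$ on $\R$ define
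\[
G_t\nu=\int\Gamma_{t+\theta-z}\,\nu(\dd\theta),\qquad[\nu]_z=\limsup_{t\to\infty}\norm{G_t\nu}.
\]
This is a seminorm with $[\nu]_z\le\norm\nu$. Since $G_t(\nu*\alpha)=\int G_{t+s}\nu\,\alpha(\dd s)$, Fatou's lemma gives $[\nu*\alpha]_z\le[\nu]_z\norm\alpha$. Call a probability measure $\omega$ \emph{neutral} if $[\omega-\delta_0]_z=0$. Neutral measures form a convex, norm closed set. If $\omega$ is neutral, then $[\nu*\omega-\nu]_z=0$ for all $\nu$, and hence
\begin{equation}\label{eq:neutral}
[\nu]_z\le\norm{\nu*\omega^{*j}}\qquad\text{for all }j.
\end{equation}

\emph{Step 3: $\rho$ is neutral.} Let $a_*<c<z<d<b$. Under $\PP_z$, let $S$ be the time needed to visit $c$, then $d$, then $z$. It is finite by Lemma~\ref{lem:rec}. Let $\gamma$ be the law of $-S$. The strong Markov property at $S$ gives $\norm{G_t\gamma-G_t\delta_0}\le\PP_z(S>t-z)$, so $\gamma$ is neutral. The same property shows that $\gamma=\gamma_1*\gamma_2$, where $\gamma_1$ is the law of $-H_d$ under $\PP_c$ and $\gamma_2$ is a probability measure.

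A path from $c$ to $d$ with no jump has $-H_d=c-d$, and it has positive probability. A path with exactly one jump, from $w\in(c,d)$ to $v$, has $-H_d=c-d+(v-w)$. Such paths occur with the measure
\[
e^{-\int_c^w\beta}\,e^{-\int_v^d\beta}\,q(w,\dd v)\,\dd w,
\]
and both exponentials are strictly positive. Let $\rho_{c,d}$ be the measure obtained by restricting the outer integral in \eqref{eq:rho} to $c<\tau(y)<d$ and normalising. This is possible when $(c,d)$ is large enough. We have shown that
\[
\delta_{c-d}\ll\gamma_1\qquad\text{and}\qquad\delta_{c-d}*\rho_{c,d}\ll\gamma_1 .
\]
By \eqref{eq:neutral} and Lemma~\ref{lem:walk}(a),
\[
[\rho_{c,d}-\delta_0]_z\le\norm{(\rho_{c,d}-\delta_0)*\gamma^{*j}}\le\norm{(\rho_{c,d}-\delta_0)*\gamma_1^{*j}}\longrightarrow0 .
\]
Thus $\rho_{c,d}$ is neutral. Since $B=0$ a.e.\ below $x_*$, it converges in norm to $\rho$ as $c\downarrow a_*$ and $d\uparrow b$. Hence $\rho$ and $\sigma$ are neutral, and \eqref{eq:neutral} yields $[\nu]_z\le[\nu]$ for every $\nu$.

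\emph{Step 4: the upper bound.} Let $\tilde\mu=\int\PP_u(z-H_z\in\cdot\,)\,\mu(\dd u)$. Lemma~\ref{lem:jumps} with $S=H_z$ and Lemma~\ref{lem:walk}(b) give $[\tilde\mu]=[\mu]$. By the strong Markov property at $H_z$ and Lemma~\ref{lem:rec},
\[
\norm{\mu P_t-G_t\tilde\mu}\le\int\PP_u(H_z>t)\,|\mu|(\dd u)\longrightarrow0 .
\]
Therefore $\lim\norm{\mu P_t}=[\tilde\mu]_z\le[\tilde\mu]=[\mu]$.
\end{proof}

\section{Long-time asymptotics}\label{sec:long}

Theorem~\ref{thm:limit} turns the long-time behaviour of \eqref{eq:GF} into a question about convolution powers of $\rho$. The answer is our main result.

\begin{theorem}\label{thm:main}
Assume \textup{(E)}. For $n^0\in\Mcal_\phi$ put $m_0=\int\phi\,\dd n^0$.
\begin{enumerate}
\item[(i)] The convergence \eqref{eq:conv} holds for every $n^0\in\Mcal_\phi$ if and only if $\rho$ is spread out. If $\rho$ is not spread out and $n^0\ge0$ is purely atomic, then $\norm{e^{-\lambda t}n_t-m_0N}_\phi=2m_0$ for all $t$.

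\item[(ii)] Suppose that $\rho$ is not arithmetic. Then for every $n^0\in\Mcal_\phi$ and every bounded continuous $f$,
\begin{equation}\label{eq:weak}
e^{-\lambda t}\int f\phi\,\dd n_t\longrightarrow m_0\int f\phi N\,\dd x .
\end{equation}
If $n^0\ge0$, then
\begin{equation}\label{eq:defect}
\lim_{t\to\infty}\norm{e^{-\lambda t}n_t-m_0N}_\phi=2\max_A\int_A\phi\,\dd n^0,
\end{equation}
where $A$ ranges over the Borel sets such that $\tau_\#(\one_A\phi\,n^0)*\rho^{*j}$ is singular for all $j\ge0$. In particular \eqref{eq:conv} holds for all absolutely continuous data.

\item[(iii)] Suppose that $\rho$ is arithmetic with span $T$. Then $gN$ has a continuous version, and for every $n^0\in\Mcal_\phi$ we have $\norm{e^{-\lambda t}n_t-\Ncal_t}_\phi\to0$, where
\begin{equation}\label{eq:periodic}
\Ncal_t=T\int_0^\infty\phi(y)\sum_{j}(gN)\bigl(X_{t+jT}(y)\bigr)\,\delta_{X_{t+jT}(y)}\;n^0(\dd y).
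\end{equation}
The sum runs over those $j\in\Z$ for which $X_{t+jT}(y)$ is defined. The family $\Ncal_t$ is $T$-periodic, $e^{\lambda t}\Ncal_t$ is a solution, and \eqref{eq:weak} fails for some absolutely continuous data.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the notation \eqref{eq:doob}. By Theorem~\ref{thm:limit}, $\norm{e^{-\lambda t}n_t-m_0N}_\phi\to[\mu-m_0\Pi]$.

\emph{Proof of \textup{(ii)}.} We begin with a statement of Choquet--Deny type. The numbers $s$ such that $[f*\delta_s-f]=0$ for all $f\in L^1(\R)$ form a subgroup of $\R$. It is closed, because translations are continuous in $L^1$. It contains every $s\in\supp\rho$. Indeed, if $\omega_\eps$ is $\rho$ conditioned on $(s-\eps,s+\eps)$, then $[f*\omega_\eps-f]=0$ by Lemma~\ref{lem:walk}(b), while $f*\omega_\eps\to f*\delta_s$ in $L^1$. Since $\rho$ is not arithmetic, this subgroup is $\R$. By \eqref{eq:mink}, $[f*\alpha-\alpha(\R)f]=0$ for every finite signed measure $\alpha$. Applying this to both sides of $f*\Pi=\Pi*f$, we obtain
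\begin{equation}\label{eq:L1}
\Bigl[f-\Bigl(\int f\Bigr)\Pi\Bigr]=0\qquad\text{for all }f\in L^1(\R).
\end{equation}

Now let $\mu\ge0$, and normalise $m_0=1$. Write $\mu*\sigma^{*j}=f_j+\nu_j$ with $f_j\in L^1$ and $\nu_j$ singular. The masses $s_j=\norm{\nu_j}$ decrease to a limit $s_\infty$. On the one hand,
\[
\norm{(\mu-\Pi)*\sigma^{*j}}=s_j+\norm{f_j-\Pi*\sigma^{*j}}\ge2s_j .
\]
On the other hand, Lemma~\ref{lem:walk}(b) and \eqref{eq:L1} give $[\mu-\Pi]=[f_j+\nu_j-\Pi]=[\nu_j-s_j\Pi]\le2s_j$. Hence
\begin{equation}\label{eq:2s}
[\mu-\Pi]=2s_\infty .
\end{equation}

The measures $(\one_A\mu)*\rho^{*j}$, $j\ge0$, are all singular if and only if the measures $(\one_A\mu)*\sigma^{*j}$ are. In that case $\mu(A)\le s_\infty$. To find a set that gives equality, let $Y_j$ be the random walk with initial law $\mu$ and step law $\sigma$. Let $Q$ be a Borel null set carrying all the $\nu_j$. Then
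\[
\PP(Y_j\in Q)=s_j,\qquad\PP(Y_j\notin Q,\ Y_{j+1}\in Q)=(f_j*\sigma)(Q)=0 .
\]
So the event that $Y_j\in Q$ for all large $j$ has probability $s_\infty$, and on it almost surely $Y_j\in Q$ for all $j$. This event is invariant under finite permutations of the steps. By the Hewitt--Savage zero-one law, its conditional probability given $Y_0$ is $\one_A(Y_0)$ for a Borel set $A$. Then $\mu(A)=s_\infty$, and $Q$ carries every $(\one_A\mu)*\sigma^{*j}$. This proves \eqref{eq:defect}.

For \eqref{eq:weak}, fix $u\in I$, a non-negative $\psi\in C_c(I)$ and $\eps>0$. For $v\in\supp\psi$ and small $s$ we have $P_s\psi(v)\ge\exp(-\int_v^{v+s}\beta)\psi(v+s)$. Hence there is $r>0$ such that $P_s\psi\ge\psi-\eps$ on all of $I$ for $s\le r$. The probability measure
\begin{equation}\label{eq:average}
f_r=\frac1r\int_0^r\delta_uP_s\,\dd s
\end{equation}
is absolutely continuous, and for $t\ge r$ the last inequality gives
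\[
\int\psi\,\dd(f_rP_{t-r})-\eps\le P_t\psi(u)\le\int\psi\,\dd(f_rP_t)+\eps .
\]
Both integrals tend to $\int\psi\,\dd\Pi$, by \eqref{eq:L1} and Theorem~\ref{thm:limit}. Thus $\delta_uP_t\to\Pi$ vaguely. All these measures are probabilities, so the convergence holds against bounded continuous functions. Integration with respect to $\mu(\dd u)$ gives \eqref{eq:weak}.

\emph{Proof of \textup{(i)}.} If the singular part of $\rho^{*m}$ has mass less than one, then that of $\sigma^{*m}$ has some mass $\eta<1$. So $s_{jm}\le\eta^j$, and \eqref{eq:2s} gives \eqref{eq:conv} for non-negative data. The general case follows by linearity. If $\rho$ is not spread out, then every $\delta_uP_t$ is singular by Lemma~\ref{lem:jumps}. For atomic $\mu\ge0$ the measure $\mu P_t$ is then singular with mass $m_0$, so its distance to $m_0\Pi$ is $2m_0$.

\emph{Proof of \textup{(iii)}.} Write $\bar\nu$ for the image of $\nu$ on $\R/T\Z$. The numbers $s$ with $[\delta_s-\delta_0]=0$ form a group. It contains the atoms of $\rho$ by Lemma~\ref{lem:walk}(b), hence it contains $T\Z$. By \eqref{eq:mink}, reducing $\nu$ modulo $T$ to a measure on $[0,T)$ does not change $[\nu]$, so $[\nu]\le\norm{\bar\nu}$. Convolution with $\sigma$ does not change $\bar\nu$, so the reverse inequality holds too. Together with Lemma~\ref{lem:jumps} this gives
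\begin{equation}\label{eq:fold}
[\nu]=\norm{\bar\nu},\qquad\overline{\mu P_t}=\overline{\mu*\delta_t}.
\end{equation}
In particular $\bar\Pi$ is uniform, and \eqref{eq:weak} fails whenever $\bar\mu$ is not a multiple of the uniform measure.

Disintegrate $\Pi=T^{-1}\int_0^T\Pi_\theta\,\dd\theta$, with $\Pi_\theta$ a probability measure on $I\cap(\theta+T\Z)$. The kernel $P_T$ preserves each of these classes. By uniqueness of the disintegration, $\Pi_\theta P_T=\Pi_\theta$ for a.e.\ $\theta$. Fix one such $\theta_0$, put $\Lambda_{\theta_0+t}=\Pi_{\theta_0}P_t$ for $t\ge0$, and extend $\Lambda$ to $\R$ with period $T$. Then $\Lambda_\theta P_t=\Lambda_{\theta+t}$ for \emph{every} $\theta$, and
\[
\Lambda_\theta=T\sum_{v\in I\cap(\theta+T\Z)}\Phi(v)\,\delta_v,\qquad\text{where }\Phi(v)=T^{-1}\Lambda_v(\{v\}).
\]
The function $\Phi$ is continuous. To see this, fix $j$ with $t=v-\theta_0+jT>0$. Then $T\Phi(v)$ is the probability, for the initial law $\Pi_{\theta_0}$, that $Z_t-t=\theta_0-jT$. This is continuous in $t$, because $Z_t-t$ is constant between jumps and a given time is almost surely not a jump time.

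The measure $T^{-1}\int_0^T\Lambda_\theta\,\dd\theta$ has density $\Phi$, is invariant, and has uniform image on $\R/T\Z$. Theorem~\ref{thm:limit} and \eqref{eq:fold}, applied to its difference with $\Pi$, show that it equals $\Pi$. Hence $(\Phi\circ\tau)/\phi$ is a continuous version of $gN$, and \eqref{eq:periodic} reads
\[
\tau_\#(\phi\,\Ncal_t)=\int\Lambda_{u+t}\,\mu(\dd u)=\mu'P_t,\qquad\mu'=\int\Lambda_u\,\mu(\dd u).
\]
Since $\mu$ and $\mu'$ have the same image on $\R/T\Z$, Theorem~\ref{thm:limit} gives $\norm{\mu P_t-\mu'P_t}\to0$.
\end{proof}

\begin{remark}
If $\rho$ is not arithmetic, \eqref{eq:weak} excludes any eigenvalue of real part $\lambda$ other than $\lambda$ itself. If $\rho$ has span $T$, put $N_j=e^{-2\pi\mathrm ij\tau/T}N$ and $\phi_j=e^{2\pi\mathrm ij\tau/T}\phi$ for $j\in\Z$. Since $Z_t-t-Z_0\in T\Z$, the solution issued from $N_j$ is $e^{(\lambda+2\pi\mathrm ij/T)t}N_j$. By \eqref{eq:periodic}, the $j$th Fourier coefficient of $t\mapsto\Ncal_t$ is $(\int\phi_j\,\dd n^0)N_j$. The critical cases are therefore exactly the arithmetic ones, and $\Ncal_t$ is the projection predicted in \cite{DDGW}.
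\end{remark}

For self-similar kernels the three cases can be listed explicitly.

\begin{corollary}\label{cor:self}
Assume \textup{(E)} and $B>0$ a.e. Let $k(\cdot,y)$ be the image under $r\mapsto ry$ of a measure $k_0$ on $(0,1)$ with $\int r\,k_0(\dd r)=1$. Then \eqref{eq:conv} holds for all measure data, except in exactly two situations.
\begin{enumerate}
\item[(a)] For some $r_0\in(0,1)$, the measure $k_0$ is carried by the powers of $r_0$, and $g(r_0x)=r_0g(x)$ a.e. Then $\rho$ is arithmetic.
\item[(b)] The function $g(x)/x$ is a.e.\ constant, and the image of $r\,k_0(\dd r)$ under the logarithm is neither arithmetic nor spread out. Then the same is true of $\rho$.
\end{enumerate}
\end{corollary}

\begin{proof}
The measure $\rho$ has the same null sets as the image of $k_0(\dd r)\dd y$ under $D_r(y)=\tau(ry)-\tau(y)$. Each $D_r$ is locally absolutely continuous, with $D_r'(y)=r/g(ry)-1/g(y)$ a.e. The derivative of such a function vanishes a.e.\ on the preimage of a null set. Hence the part of $k_0(\dd r)\dd y$ on which $g(ry)\ne rg(y)$ has an absolutely continuous image. If this part is not zero, then $\rho$ is spread out, and neither (a) nor (b) holds.

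Otherwise $k_0$ is carried by the set of $r>0$ for which $D_r$ is constant. This is a non-trivial closed multiplicative group, on which $r\mapsto D_r=\tau(r)$ is a homomorphism. If it equals $r_0^{\Z}$, then (a) holds and $\rho$ is carried by $\tau(r_0)\Z$. If it equals $(0,\infty)$, then $\tau$ is a multiple of the logarithm and $g(x)/x$ is a.e.\ constant. In that case $\rho$ has the same null sets as a dilate of the measure in (b), and is arithmetic precisely when (a) holds. Theorem~\ref{thm:main} concludes the proof.
\end{proof}

Thus, for equal mitosis, \eqref{eq:conv} holds for all measure data if and only if $g(2x)\ne2g(x)$ on a set of positive measure. For $g(x)=x$ and $k_0=\delta_r+\delta_{1-r}$, we are in case (a) if $\log r/\log(1-r)$ is rational and in case (b) otherwise.

\begin{remark}\label{rem:compare}
If $k$ has a density, as in \cite{DDGW}, then $\rho$ is absolutely continuous. The mixing hypothesis \cite[Assumption~3]{VW} has two alternatives, which we state in the variable $\tau$. In the first, the fragmentation kernel dominates, on an interval, a mixture of Dirac masses placed along $C^1$ maps whose derivative differs from $1$. Then $\rho$ is not singular, as in the preceding proof. In the second, it dominates a non-zero kernel $\tilde q$ such that $\tilde q(u,A)>0$ implies $\liminf_{w\uparrow u}\tilde q(w,A)>0$. Again $\rho$ is not singular. For suppose that a null set $Q$ carries $\rho$, and take $u$ with $\tilde q(u,\cdot)\ne0$. For a.e.\ $w$ the measure $\tilde q(w,\cdot)$ is carried by $w+Q$, while $\tilde q(u,w+Q)=0$ by Fubini's theorem. If $w_i\uparrow u$ are such points, the complement of $\bigcup_i(w_i+Q)$ violates the hypothesis.

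Our condition is strictly weaker. Let $\xi=\sum_{i\ge1}\xi_i4^{-i}$, with $\xi_i$ independent and uniform on $\{0,1\}$. Let $k_1$ be the average of the laws of $e^{-1-\xi}$ and $e^{-1-2\xi}$, and let $k_0$ be the sum of $k_1$ and its image under $r\mapsto1-r$. With $g(x)=x$, both $k_0$ and $\rho$ are singular. But $\xi+2\xi'$ is uniform on $[0,1]$ if $\xi'$ is an independent copy of $\xi$, so $\rho*\rho$ is not singular. We check in Remark~\ref{rem:example} that (E) holds here for $B(x)=x$.
\end{remark}

\section{Eigenelements and rate of convergence}\label{sec:rate}

We now drop (E) and assume instead the irreducibility condition of \cite{VW}:
\begin{equation}\label{eq:irr}
\int_x^\infty B(y)\,k((0,x),y)\,\dd y>0\qquad\text{for every }x>0 .
\end{equation}
We first show that (E) holds as soon as one solution issued from a Dirac mass grows like $e^{\lambda t}$, even in a very weak sense. Fix an admissible weight $h$ and a point $z\in I$. For $p\in\R$ and $\psi\ge0$ put $M^p_t=e^{-pt}\Ecal_t$ and
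\[
\ell_p(u)=\EE_u\bigl(M^p_{H_z};H_z<\infty\bigr),\qquad R_p\psi(u)=\EE_u\int_0^{H_z\wedge\zeta}M^p_t\,\psi(Z_t)\,\dd t .
\]
By \eqref{eq:indep}, the return measure $F_z(\dd t)=\EE_z(\Ecal_{H_z};H_z\in\dd t)$ on $(0,\infty)$ does not depend on $h$. Its Laplace transform is $L(p)=\ell_p(z)$. Cutting a path at its visits to $z$ gives
\begin{equation}\label{eq:renewal}
\EE_z\int_0^\zeta M^p_t\,\psi(Z_t)\,\dd t=R_p\psi(z)\sum_{j\ge0}L(p)^j .
\end{equation}

\begin{lemma}\label{lem:ell}
Assume \eqref{eq:irr} and $L(p)\le1$. Then $\ell_p$ is positive and locally bounded. For every compact $J\subset I$ there is a constant $C_J$ with $R_p\one_J\le C_J\ell_p$ on $I$.
\end{lemma}

\begin{proof}
Fix $u$. The set of $v$ with $\PP_u(H_v<\infty)>0$ contains $(u,b)$, and with each of its points it contains all larger ones. Suppose that its infimum $m$ exceeds $a$. By \eqref{eq:irr} there are $m''<m<m'$ with $\int_{m'}^bq(w,(a,m''))\,\dd w>0$. The process can then reach $m'$, jump below $m''$ and move up to $m''$, a contradiction. So every point can be reached from every other, and $\ell_p>0$.

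For $u\ne z$ it follows that $\PP_z(H_u<H_z)>0$. Since $1\ge L(p)\ge\EE_z(M^p_{H_u};H_u<H_z)\,\ell_p(u)$, the function $\ell_p$ is finite. If $c<u$ and $z\notin(c,u]$, then $\ell_p(c)\ge\exp(\int_c^u(\kappa-\beta-p))\,\ell_p(u)$. Taking $c<z$ or $c=z$ gives local boundedness.

Next, there are $t_0,\eps>0$ such that $\EE_v(M^p_{H_z};H_z\le t_0)\ge\eps$ for all $v\in J$. Indeed, if $v<z$ the process can move straight to $z$. If $v\ge z$ it can move straight to a fixed point above $J\cup\{z\}$, and reach $z$ from there. The Markov property at time $t$ now gives
\[
\eps\,\EE_u\bigl(M^p_t\one_J(Z_t);\,t<H_z\wedge\zeta\bigr)\le\EE_u\bigl(M^p_{H_z};\,t<H_z\le t+t_0\bigr).
\]
Integrating in $t$ we obtain $\eps R_p\one_J\le t_0\ell_p$.
\end{proof}

The next criterion, and the idea of its proof, are due to Bertoin and Watson \cite{BW} and Bertoin \cite{Ber}, who treat kernels with a density and bounded $B$ and $g(x)/x$.

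\begin{proposition}\label{prop:E}
Assume \eqref{eq:irr} and let $\lambda\in\R$. The following are equivalent.
\begin{enumerate}
\item[(a)] Condition \textup{(E)} holds with the eigenvalue $\lambda$.
\item[(b)] For some datum $\delta_y$ and some non-negative $f\in C_c(0,\infty)$, the integral $\hat f(p)=\int_0^\infty e^{-pt}\int f\,\dd n_t\,\dd t$ is finite for $p>\lambda$, and $\limsup_{p\downarrow\lambda}(p-\lambda)\hat f(p)>0$.
\item[(c)] For some $z$ we have $\int e^{-\lambda t}F_z(\dd t)=1$ and $\int te^{-\lambda t}F_z(\dd t)<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (a). By Theorem~\ref{thm:main} the bounded function $e^{-\lambda t}\int f\,\dd n_t$ has the Ces\`aro limit $\phi(y)\int fN$. Choosing $f$ with $\int fN>0$ gives (b).

Assume (b), and take $z=\tau(y)$ and $\psi=(f/h)\circ\tau^{-1}$. By \eqref{eq:FK} and \eqref{eq:renewal}, for $p>\lambda$ we have $L(p)<1$ and $\hat f(p)=h(y)R_p\psi(z)/(1-L(p))$. Monotone convergence gives $L(\lambda)\le1$, so $R_p\psi(z)\le R_\lambda\psi(z)<\infty$ by Lemma~\ref{lem:ell}. Hence $\liminf_{p\downarrow\lambda}(1-L(p))/(p-\lambda)<\infty$, which gives (c).

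Assume (c). The function $\ell=\ell_\lambda$ is positive and finite, and $\ell(z)=1$. For $u<d$ with $z\notin(u,d)$, conditioning on the first jump yields
\[
\ell(u)=e^{\int_u^d(\kappa-\beta-\lambda)}\ell(d)+\int_u^de^{\int_u^w(\kappa-\beta-\lambda)}\int\ell(v)\,q(w,\dd v)\,\dd w .
\]
So $\ell$ is locally absolutely continuous on $I$, and $\ell'+(\kappa-\beta)\ell+\int\ell(v)q(\cdot,\dd v)=\lambda\ell$ a.e. This says that $\phi=h\cdot(\ell\circ\tau)$ satisfies $\Acal\phi=\lambda\phi$. Under $\PP^\phi_z$ the time $H_z$ has the law $e^{-\lambda t}F_z(\dd t)$, so it is finite and has finite mean. Define a probability measure $\Pi$ by
\[
\int\psi\,\dd\Pi=\frac1{\EE^\phi_zH_z}\,\EE^\phi_z\int_0^{H_z}\psi(Z_s)\,\dd s .
\]
By the strong Markov property, replacing $[0,H_z]$ by $[t,H_z+t]$ does not change the right-hand side, so $\Pi$ is invariant. It is absolutely continuous, and it has full support because every point can be reached from $z$. Defining $N$ by $\tau_\#(\phi N)=\Pi$, we obtain (E) with $x_*=0$.
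\end{proof}

Under \eqref{eq:irr}, therefore, eigenelements exist and \eqref{eq:conv} holds for all measure data if and only if (c) holds and $\rho$ is spread out. We turn to rates. These cannot in general be uniform in $\Mcal_\phi$ \cite{BG}, so a larger weight is needed. We use the drift inequality of \cite[Theorem~2]{VW}, and a growth condition takes the place of the second Lyapunov function used there.

\begin{theorem}\label{thm:rate}
Assume \eqref{eq:irr}. Let $V$ be a weight such that
\[
\Acal V\le(\lambda_1+C_1\one_K)V\quad\text{a.e.}
\]
for some $\lambda_1\in\R$, $C_1\ge0$ and compact $K\subset(0,\infty)$. Suppose that $\int_0^\infty e^{-p_0t}\norm{n_t}_V\,\dd t=\infty$ for some datum $\delta_y$ and some $p_0>\lambda_1$. Then \textup{(E)} holds, with $\lambda>\lambda_1$ and $\phi/V$ bounded. Moreover, there are $C,\eps>0$ such that
\begin{equation}\label{eq:gap}
\norm{e^{-\lambda t}n_t-m_0N}_V\le Ce^{-\eps t}\norm{n^0}_V\qquad\text{for all }n^0\in\Mcal_V,\ t\ge0,
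\end{equation}
if and only if $\rho$ is spread out. This equivalence remains true if \eqref{eq:gap} is required only for absolutely continuous data. If $\rho$ is arithmetic, \eqref{eq:gap} holds with $\Ncal_t$ in place of $m_0N$.
\end{theorem}

\begin{proof}
\emph{Step 1: eigenelements.} Take $h=V$ and $z=\tau(y)$, and let $J\subset I$ be a compact interval containing $z$ and $\tau(K)$. Along a path, for a.e.\ $t<\zeta$,
\begin{equation}\label{eq:ode}
\frac{\dd}{\dd t}M^p_t\le\bigl(\lambda_1-p+C_1\one_J(Z_t)\bigr)M^p_t .
\end{equation}
Hence, for $p>\lambda_1$ and any time $S\le\zeta$,
\begin{equation}\label{eq:path}
(p-\lambda_1)\int_0^SM^p_t\,\dd t\le1+C_1\int_0^SM^p_t\,\one_J(Z_t)\,\dd t .
\end{equation}
If $L(p_0)<1$, then \eqref{eq:path} with $S=\zeta$, \eqref{eq:renewal} and Lemma~\ref{lem:ell} would contradict the growth condition. On the other hand $L(p)<1$ for $p>\lambda_1+C_1$. So $\lambda=\inf\{p:L(p)<1\}$ is finite, $\lambda\ge p_0$, and $L(\lambda)\le1$ by monotone convergence.

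Until the process enters $J$ we have $M^\lambda_t\le1$. Therefore $\ell=\ell_\lambda$ is bounded on $I$ by $\max\{1,\sup_J\ell\}$. By \eqref{eq:path} with $S=H_z\wedge\zeta$ and Lemma~\ref{lem:ell}, the number $D=\sup_IR_\lambda1$ is finite. The Markov property and induction on $j$ give
\[
\EE_u\Bigl(\frac{H_z^j}{j!}M^\lambda_{H_z};H_z<\infty\Bigr)=R_\lambda^j\ell(u)\le D^j\sup\ell .
\]
Thus $L$ is finite, and so smooth, on $(\lambda-1/D,\infty)$. The definition of $\lambda$ forces $L(\lambda)=1$. By Proposition~\ref{prop:E} and its proof, (E) holds with $\phi=V\cdot(\ell\circ\tau)$.

\emph{Step 2: two estimates.} Put $W=1/\ell=(V/\phi)\circ\tau^{-1}$ and $\vartheta=\lambda-\lambda_1>0$. The function $W$ is continuous and $\inf W>0$. Under \eqref{eq:doob}, the norm $\norm{\cdot}_V$ becomes $\norm\nu_W=\int W\dd|\nu|$. By \eqref{eq:indep}, on paths alive at time $t$ the law $\PP_u^\phi$ has the density $M^\lambda_t\ell(Z_t)/\ell(u)$ with respect to $\PP_u^V$. From \eqref{eq:ode},
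\[
M^\lambda_t\le e^{-\vartheta t}+C_1\int_0^te^{-\vartheta(t-s)}M^\lambda_s\,\one_J(Z_s)\,\dd s .
\]
Multiply by $W(u)$ and take expectations on $\{t<\zeta\}$. Since $W(u)\EE_u^V(M^\lambda_s\one_J(Z_s);s<\zeta)=P_s(W\one_J)(u)$, we get
\begin{equation}\label{eq:drift}
P_tW\le e^{-\vartheta t}W+D_1,\qquad D_1=\frac{C_1}\vartheta\sup_JW .
\end{equation}
In particular $\norm{\nu P_t}_W\le D_2\norm\nu_W$ with $D_2=1+D_1/\inf W$. The same density gives
\begin{equation}\label{eq:hit}
\EE^\phi_uH_z=W(u)R_\lambda\ell(u)\le D(\sup\ell)\,W(u).
\end{equation}

\emph{Step 3: contraction.} If $\rho$ is arithmetic, let $\Lambda_\theta$ be as in the proof of Theorem~\ref{thm:main}, and let $\Mcal_0$ consist of the measures $\nu$ with $\norm\nu_W<\infty$ and $\bar\nu=0$. If $\rho$ is spread out, put $\Lambda_\theta=\Pi$ and replace the condition $\bar\nu=0$ by $\nu(I)=0$. In both cases $P_t$ preserves $\Mcal_0$, and $\int\Lambda_{u+t}\,\nu(\dd u)=0$ for $\nu\in\Mcal_0$. By Theorem~\ref{thm:main}, $e(s)=\norm{\delta_zP_s-\Lambda_{z+s}}$ decreases to zero. Testing against truncations of $W$ and using \eqref{eq:drift} and periodicity, we see that $\norm{\Lambda_\theta}_W\le D_1$ for all $\theta$.

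Under $\PP_u^\phi$ we have $\Lambda_{z+t-H_z}=\Lambda_{u+t}$ almost surely, by Lemma~\ref{lem:jumps}. The strong Markov property, \eqref{eq:hit} and Markov's inequality give
\[
\norm{\delta_uP_t-\Lambda_{u+t}}\le2\,\PP^\phi_u(H_z>t/2)+e(t/2)\le\eta(t)W(u),
\]
where $\eta(t)\to0$ does not depend on $u$. Thus $\norm{\nu P_t}\le\eta(t)\norm\nu_W$ for $\nu\in\Mcal_0$, and by \eqref{eq:drift}
\[
\norm{\nu P_{2t}}_W\le e^{-\vartheta t}\norm{\nu P_t}_W+D_1\norm{\nu P_t}\le\bigl(D_2e^{-\vartheta t}+D_1\eta(t)\bigr)\norm\nu_W .
\]
For large $t$ the factor is at most $1/2$, so $P_t$ decays exponentially on $\Mcal_0$. Taking $\nu=\mu-\int\Lambda_u\,\mu(\dd u)$ gives both exponential estimates.

\emph{Step 4: necessity.} Suppose that \eqref{eq:gap} holds for absolutely continuous data. The measures $f_r$ of \eqref{eq:average} satisfy $\norm{f_r}_W\le D_2W(u)$. As $r\to0$, $f_rP_t\to\delta_uP_t$ weakly, since paths are right-continuous. Lower semicontinuity of the norm gives $\norm{\delta_uP_t-\Pi}\le C'e^{-\eps t}W(u)$. By Theorem~\ref{thm:main}(i), $\rho$ is spread out.
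\end{proof}

\begin{remark}\label{rem:example}
Let $g(x)=B(x)=x$, and let $k_0$ be as in Corollary~\ref{cor:self} and of finite mass. Then \eqref{eq:irr} holds, and $V(x)=1+x^2$ satisfies
\[
\Acal V(x)=\bigl(k_0((0,1))-1\bigr)x+2x^2-\Bigl(1-\int r^2k_0(\dd r)\Bigr)x^3 .
\]
This gives the drift inequality with $\lambda_1=1/2$. For $h(x)=x$ we have $\kappa=1$, $b=\infty$ and $\beta(u)=e^u$, so $\zeta=\infty$. By \eqref{eq:FK}, the solution issued from $\delta_y$ satisfies $\norm{n_t}_V\ge\int x\,\dd n_t=ye^t$. Hence Theorem~\ref{thm:rate} applies. All three regimes therefore occur, and the singular kernel of Remark~\ref{rem:compare} has a spectral gap.
\end{remark}

\section*{Conclusion}

Once eigenelements exist, the qualitative long-time behaviour of the growth-fragmentation equation depends only on the null sets of the lag measure. Convergence in weighted total variation for all measure data is equivalent to $\rho$ being spread out. Convergence for all integrable data, and weak convergence for all measure data, are each equivalent to $\rho$ being non-arithmetic. In the arithmetic case the limit is the periodic solution \eqref{eq:periodic}.

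Two quantitative questions are not treated here. The constants in \eqref{eq:gap} are not explicit, unlike those obtained for particular kernels in \cite{CGY,GM}. When $\rho$ is neither arithmetic nor spread out there is no uniform exponential rate, but smooth data may still converge at a definite speed. For division into two unequal parts we expect this speed to depend on the Diophantine properties of $\log r/\log(1-r)$.

\end{document}
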